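\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\rm i}}

\title[Passive inverse Kirchhoff plate problems]{Inverse problems for Kirchhoff plate equations with a single passive measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the simultaneous recovery of the coefficients and the source of a Kirchhoff plate equation from a single passive measurement. The plate is infinite and homogeneous outside a disc. Its displacement is recorded on an arbitrarily small exterior patch, from an arbitrary time on. We prove that one such record determines the damping, the potential and both initial data, provided that the first motion of the plate has one sign in the far field. For a thin plate with nonnegative damping, this covers all nonzero nonnegative initial data. The density or, under a convexity condition, the bending stiffness may take the place of the potential. The coefficients are general smooth functions, and no genericity or smallness is assumed. When the damping is known, we also treat an open dense set of initial data of arbitrary sign, and unknown time-dependent loads. The proof continues the record to the nonphysical sheets of the resolvent and obtains a solution that vanishes for negative times, to which a Carleman argument applies. For a bounded hinged plate, we show that uniqueness fails for some positive initial data and holds for a residual set of initial data.
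\end{abstract}

\maketitle

\section{Introduction}
Thin elastic plates form the skins of aircraft, the hulls of ships and the floors of buildings. One would like to inspect such a structure by listening to it after an accidental impact. The difficulty is that the impact is then as unknown as the material. We study this problem for Kirchhoff's model, which retains the rotational inertia of the cross-sections; see \cite{LL} for its derivation.

Inverse problems for this model were recently treated by Fu, Liu, Yu and Zheng \cite{FLYZ}. They recover the initial data from one passive measurement when the equation is known. They recover coefficients together with initial data from infinitely many active measurements. They leave open whether a single passive measurement can determine both \cite[Sections 4.2 and 5]{FLYZ}. We show that it can. For an infinite plate, a sign condition on the source is enough.

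Let $\Omega\subset\R^2$ be a disc centred at the origin, let $\Omega^e=\R^2\setminus\overline\Omega$, and fix $\gamma>0$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
\mathcal Lu:=(\rho-\gamma\Delta)\partial_t^2u+b\,\partial_tu+\Delta(D\Delta u)+qu=F & {\rm in}\ \R^2\times(0,\infty),\\
u(0)=\eta_1,\quad \partial_tu(0)=\eta_2 & {\rm in}\ \R^2.
\end{cases}
\end{equation}
Here $\rho(x)$ is the density, $D(x)$ the bending stiffness, $b(x)$ the damping and $q(x)$ the potential. The number $\sqrt\gamma$ is proportional to the thickness. For $\rho=D=1$ and $b=0$ this is the linear equation of \cite{FLYZ}. We write
\[
M=\rho-\gamma\Delta,\qquad M_0=I-\gamma\Delta,\qquad A=\Delta D\Delta+q.
\]

\subsection{Formulation of the inverse problems}
A \emph{plate} is a quadruple $\mathsf p=(\rho,D,b,q)$ of real functions with
\[
\rho,D>0,\qquad \rho-1,\ D-1,\ b,\ q\in C_c^\infty(\Omega).
\]
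A \emph{source} is a triple $\mathsf s=(\eta_1,\eta_2,F)$ of real functions with
\[
(\eta_1,\eta_2)\in\mathcal H:=H_0^3(\Omega)\times H_0^2(\Omega),\qquad F\in C^\infty([0,\infty);L^2(\Omega)),\qquad F=0\ \text{for large }t.
\]
Sources are extended by zero to $\Omega^e$. Fix a nonempty bounded open set $\mathcal O\subset\Omega^e$ and a time $T\ge0$. The passive measurement is
\[
\Lambda_{\mathsf p,\mathsf s}=u|_{\mathcal O\times(T,\infty)}.
\]
The boundary data $(u,\partial_\nu u)$ on a circle around $\overline\Omega$, for all $t>0$, determine $u$ outside that circle, by uniqueness for the clamped exterior problem. Our results therefore apply to these data as well. We ask the following questions.

\textbf{(IP-1)} If $F=0$, does $\Lambda_{\mathsf p,\mathsf s}$ determine the coefficients and the initial data?

\textbf{(IP-2)} What does $\Lambda_{\mathsf p,\mathsf s}$ determine if the load $F(x,t)$ is unknown too?

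\textbf{(IP-3)} What remains true for a bounded hinged plate?

\subsection{Main assumptions and theorems}
We compare a true configuration $(\mathsf p_1,\mathsf s_1)$ with a competing one $(\mathsf p_2,\mathsf s_2)$. We write $\mathsf p_j=(\rho_j,D_j,b_j,q_j)$ and $\mathsf s_j=(\eta_{1j},\eta_{2j},F_j)$, and denote the solutions by $u_j$.

\subsubsection{Main assumptions}
We impose two conditions on the plates.

\textbf{(A.1)} There is $d\in C^\infty(\overline\Omega)$ without critical points whose Hessian in the metric $\mathsf g=\gamma D_1^{-1}dx^2$ is positive definite on $\overline\Omega$.

\textbf{(A.2)} One of the following holds:
\[
{\rm(i)}\ \ \rho_1=\rho_2\ \text{ and }\ D_1=D_2;\qquad\quad
{\rm(ii)}\ \ q_1=q_2\ \text{ and }\ (\rho_1-\rho_2)(D_1-D_2)\ge0.
\]

If $D_1=1$, then (A.1) holds with $d=|x-x_0|^2$ and $x_0\in\Omega^e$. Condition (A.2) holds whenever two of the three functions $\rho,D,q$ are known. It also holds if $q$ is known and $\rho,D$ are given increasing functions of one unknown material parameter. The differences of the coefficients may change sign.

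The conditions on the source use the fact that $M^{-1}$ is nonlocal, so that the whole plate usually starts to move at once. Put $u^{(k)}=\partial_t^ku(\cdot,0)$. For $\theta\in\mathbb S^1$ put
\[
e_\theta(x)=e^{\theta\cdot x/\sqrt\gamma},\qquad \Phi_\theta=e_\theta-M^{-1}\bigl((\rho-1)e_\theta\bigr).
\]
Then $M\Phi_\theta=0$, and we shall see that $\Phi_\theta>0$.

\begin{definition}\label{def:first}
Suppose that some $u^{(k)}$ does not vanish identically in $\Omega^e$, and let $m$ be the least such $k$. We call $u^{(m)}$ the \emph{first motion}. The distribution $M_0u^{(m)}$ is supported in $\overline\Omega$, and we define the \emph{pattern} $g_*$ and the \emph{profile} $h$ by
\[
g_*(\theta)=\langle M_0u^{(m)},e_\theta\rangle,\qquad h=\int_{\mathbb S^1}g_*(\theta)\,\Phi_{-\theta}\,d\theta.
\]
\end{definition}

The pattern is the far field of the first motion: $u^{(m)}(r\theta)=c\,r^{-1/2}e^{-r/\sqrt\gamma}(g_*(\theta)+o(1))$ as $r\to\infty$, with $c>0$. We use one of the following conditions.

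\textbf{(B.1)} The first motion exists, and $g_*$ does not change sign.

\textbf{(B.2)} The first motion exists, and $|h|+|\nabla h|>0$ on $\overline\Omega$.

\begin{example}\label{ex}
Call a plate \emph{thin} if $A\Phi_\theta>0$ on $\overline\Omega$ for all $\theta$. The following statements are proved in Section \ref{sec:first}.

{\rm(1)} A plate with $\rho=D=1$ and $q>-\gamma^{-2}$ is thin. Any given plate is thin if $\gamma$ is small enough.

{\rm(2)} Let the plate be thin and $F=0$. Then {\rm(B.1)} holds if $b,\eta_1,\eta_2\ge0$ and $(\eta_1,\eta_2)\ne0$. If $b=0$, it also holds for every nonzero $\eta_1\ge0$ and every $\eta_2$.

{\rm(3)} For any plate, {\rm(B.1)} holds if $\eta_1=\eta_2=0$ and $F$ has a first nonzero Taylor coefficient at $t=0$, which is of one sign.

{\rm(4)} For any plate and $F=0$, the initial data satisfying {\rm(B.2)} contain an open dense subset of $\mathcal H$.
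\end{example}

\subsubsection{Main results}
The first theorem answers (IP-1). No sign or nondegeneracy condition is imposed on the competing source, here or below.

\begin{theorem}\label{thm1}
Assume {\rm(A.1)} and {\rm(A.2)}. Let $F_1=F_2=0$, and let $(\mathsf p_1,\mathsf s_1)$ satisfy {\rm(B.1)}. If $\Lambda_{\mathsf p_1,\mathsf s_1}=\Lambda_{\mathsf p_2,\mathsf s_2}$, then
\[
(\rho_1,D_1,b_1,q_1)=(\rho_2,D_2,b_2,q_2),\qquad (\eta_{11},\eta_{21})=(\eta_{12},\eta_{22}).
\]
\end{theorem}

Together with Example \ref{ex}, this gives the following explicit statement.

\begin{corollary}\label{cor}
For $j=1,2$, let $b_j,q_j\in C_c^\infty(\Omega)$ and $(\eta_{1j},\eta_{2j})\in\mathcal H$ be real, and let
\[
(I-\gamma\Delta)\partial_t^2u_j+\Delta^2u_j+b_j\partial_tu_j+q_ju_j=0,\qquad u_j(0)=\eta_{1j},\quad\partial_tu_j(0)=\eta_{2j}.
\]
Suppose that $b_1\ge0$, that $q_1>-\gamma^{-2}$, and that $\eta_{11},\eta_{21}$ are nonnegative and not both zero. If $u_1=u_2$ in $\mathcal O\times(T,\infty)$, then
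$(b_1,q_1,\eta_{11},\eta_{21})=(b_2,q_2,\eta_{12},\eta_{22})$.
\end{corollary}

If the damping is known, the sign condition can be relaxed. By Example \ref{ex}(4), the next theorem applies to an open dense set of initial data.

\begin{theorem}\label{thm2}
If $b_1=b_2$, then Theorem \ref{thm1} holds with {\rm(B.2)} in place of {\rm(B.1)}.
\end{theorem}

We turn to (IP-2). Adding to $u$ a smooth function with compact support in $\Omega\times[0,\infty)$ changes the source but not the measurement, as observed in \cite[Section 4.2]{FLYZ}. Compactly supported changes of $u$ turn out to be the only ambiguity.

\begin{theorem}\label{thm3}
Assume {\rm(A.1)}, {\rm(A.2)} and $b_1=b_2$. Let $\mathsf s_1,\mathsf s_2$ be sources such that $(\mathsf p_1,\mathsf s_1)$ satisfies {\rm(B.1)}. If $\Lambda_{\mathsf p_1,\mathsf s_1}=\Lambda_{\mathsf p_2,\mathsf s_2}$, then $\mathsf p_1=\mathsf p_2$, and $u_1-u_2$ has compact support in $\overline\Omega\times[0,\infty)$. If also $F_1=F_2$, then the initial data coincide.
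\end{theorem}

For (IP-3), and only there, $\Omega$ denotes an arbitrary bounded planar domain with smooth boundary $\Gamma$. As in \cite{FLYZ}, we put $\mathcal H_1=\{v\in H^3(\Omega):v|_\Gamma=\Delta v|_\Gamma=0\}$ and $\mathcal H_2=H^2(\Omega)\cap H_0^1(\Omega)$.

\begin{theorem}\label{thm4}
For real $(q,\eta_1,\eta_2)\in C_c^\infty(\Omega)\times\mathcal H_1\times\mathcal H_2$, let $u$ solve
\[
M_0\partial_t^2u+\Delta^2u+qu=0\ \ {\rm in}\ \Omega,\qquad u=\Delta u=0\ \ {\rm on}\ \Gamma,\qquad (u,\partial_tu)|_{t=0}=(\eta_1,\eta_2),
\]
and measure $(\partial_\nu u,\partial_\nu\Delta u)$ on $\Gamma\times(0,\infty)$.

{\rm(1)} There are two triples with different potentials, positive initial displacements and zero initial velocities that give the same measurement.

{\rm(2)} For every $q$ there is a dense $G_\delta$ set $\mathcal R\subset\mathcal H_1$ such that, whenever $\eta_1\in\mathcal R$, no other triple gives the same measurement as $(q,\eta_1,\eta_2)$.
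\end{theorem}

Table \ref{tab} collects these results.

\begin{table}[ht]
\centering\small
\caption{Parameters recovered from one passive measurement}\label{tab}
\begin{tabular}{lll}
\toprule
\textbf{Setting} & \textbf{Recovered parameters} & \textbf{True source}\\
\midrule
infinite plate, $F=0$ & one of $\rho,D,q$, and $b,\eta_1,\eta_2$ & (B.1)\\
infinite plate, $F=0$ & one of $\rho,D,q$, and $\eta_1,\eta_2$ & (B.2)\\
infinite plate, $F$ unknown & one of $\rho,D,q$ & (B.1)\\
bounded hinged plate & $q,\eta_1,\eta_2$ & residual set\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Connections to existing studies and novelties}
The recovery of a source together with its medium is best known from photoacoustic tomography, where it is open in general. Uniqueness has been proved for radial speeds \cite{FH}, under harmonicity, monotonicity or dimension-reducing conditions \cite{LU,KM,KU}, and for piecewise constant speeds \cite{KL}. The framework of \cite{CJLLT} treats hyperbolic, parabolic and Schr\"odinger equations whose unknowns depend on fewer variables than the data. Other recent works tie the source to the speed, by a constitutive law \cite{Mo} or by an inequality between the unknown differences \cite{MZ}. For the Euler--Bernoulli plate and for elasticity, passive recovery under a priori structural conditions is studied in \cite{GLL,GLL2}; see also the survey in \cite[Section 1.3]{FLYZ}.

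Two works are closest to ours in allowing general coefficients. Feizmohammadi \cite{Fe} settles the one-dimensional wave problem without genericity. Feizmohammadi and Krupchyk \cite{FK} recover a potential and the initial data on a closed manifold under generic conditions, by spectral methods. Theorem \ref{thm4}(2) is a result of the latter kind.

For \emph{known} initial data, uniqueness from one measurement goes back to Bukhgeim and Klibanov \cite{BK}; see also \cite{IY,SU,BY}. Their method compares two solutions with the same initial state, and an unknown source removes exactly this information. The new points of this paper are as follows.

(1) The coefficients and the initial data are unrelated functions of all the space variables, and the sources range over an explicit class. To our knowledge, the literature has no earlier result of this kind in dimension greater than one.

(2) We restore a common initial state. The planes $t={\rm const}$ are characteristic for $\mathcal L$. Like the heat operator, $\mathcal L$ therefore has \emph{null solutions}, which vanish for $t<0$ and grow as $|x|\to\infty$. We show that the passive measurement determines the exterior values of one of them. The tool is the logarithmic branching of the planar resolvent, which is classical in even-dimensional scattering (see \cite{CH}). We apply it to the evanescent wave number of the plate while keeping the propagating one fixed.

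(3) We write the equation as a wave equation for the bending moment, coupled to elliptic equations. The weighted energy form of the Bukhgeim--Klibanov method, due to Imanuvilov and Yamamoto \cite{IY}, then applies to the null solutions, even across the nodal lines of $h$.

Section \ref{sec:forward} treats the forward problem. Section \ref{sec:null} constructs the null solutions. The theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:concl} states what remains open.

\section{The forward Kirchhoff plate equation}\label{sec:forward}

\subsection{Preliminaries}
We write $H^s=H^s(\R^2)$ and $H^\infty=\bigcap_sH^s$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. By coercivity, elliptic regularity and duality, $M:H^{s+2}\to H^s$ and $\Delta D\Delta+1:H^{s+4}\to H^s$ are isomorphisms for all integers $s$. In recursions, terms with negative index are zero.

For $\mu>0$, the decaying fundamental solution of $\mu^2-\Delta$ is $G_\mu(x)=(2\pi)^{-1}K_0(\mu|x|)$. We need two facts about Bessel functions \cite{Wa}:
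\begin{equation}\label{bessel}
K_0(z)+I_0(z)\log z\ \text{ is entire and even},\qquad 2\pi I_0(\mu|x|)=\int_{\mathbb S^1}e^{\mu\theta\cdot x}\,d\theta.
\end{equation}

\begin{lemma}\label{lem:graf}
Let $\mu>0$, and let $\psi$ be a distribution supported in $\overline\Omega$. If $\langle\psi,e^{\mu\theta\cdot x}\rangle=0$ for all $\theta\in\mathbb S^1$, then $G_\mu*\psi=0$ in $\Omega^e$.
\end{lemma}
\begin{proof}
Taking Fourier coefficients in $\theta$ shows that $\psi$ annihilates every function $I_n(\mu|y|)e^{-\ii n\arg y}$. The claim follows from Graf's formula
\[
K_0(\mu|x-y|)=\sum_{n\in\mathbb Z}K_n(\mu|x|)I_n(\mu|y|)e^{\ii n(\arg x-\arg y)},\qquad |y|<|x|.\qedhere
\]
\end{proof}

\subsection{Well-posedness and the Laplace transform}
The operator
\[
(v_1,v_2)\mapsto\bigl(v_2,-M^{-1}(\Delta D\Delta+1)v_1\bigr)
\]
with domain $H^3\times H^2$ is skew-adjoint on $H^2\times H^1$ for the energy inner product. The generator of \eqref{eq:main} is a bounded perturbation of it, so it generates a group. Thus \eqref{eq:main} has a unique solution with $(u,\partial_tu)\in C([0,\infty);H^2\times H^1)$, and this solution grows at most exponentially. The equation gives $u\in C^k([0,\infty);H^{2-k})$ for all $k$, and
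\begin{equation}\label{taylor}
Mu^{(k)}=\partial_t^{k-2}F(0)-bu^{(k-1)}-Au^{(k-2)},\qquad k\ge2.
\end{equation}

Put
\[
P(\lambda)=\lambda^2M+\lambda b+A,\qquad P_0(\lambda)=\lambda^2M_0+\Delta^2,
\]
\[
f(\lambda)=M(\lambda\eta_1+\eta_2)+b\eta_1+\int_0^\infty e^{-\lambda t}F(t)\,dt.
\]
The function $f$ is \emph{entire}, with values in $L^2(\Omega)$. Let $\C_\pm=\{\pm\operatorname{Re}\lambda\ge\lambda_0\}$, where $\lambda_0>2/\gamma$ is large. For a holomorphic function on one of these half-planes, with values in a Fr\'echet space, we write $a(\lambda)\sim\sum_{k\ge0}\lambda^{-k}a_k$ if $\lambda^N\bigl(a-\sum_{k<N}\lambda^{-k}a_k\bigr)$ is bounded for every $N$.

\begin{lemma}\label{lem:res}
If $\lambda_0$ is large, the following assertions hold.

{\rm(1)} $P(\lambda):H^4\to L^2$ is invertible on $\C_+\cup\C_-$. We define $\hat u(\lambda)=P(\lambda)^{-1}f(\lambda)$ on both half-planes. On $\C_+$ this is the Laplace transform of $u$.

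{\rm(2)} If $\phi(\lambda)\sim\sum\lambda^{-k}\phi_k$ in $H^\infty$, then $\lambda^2P(\lambda)^{-1}\phi(\lambda)\sim\sum\lambda^{-k}v_k$ in $H^\infty$, where
\[
Mv_k+bv_{k-1}+Av_{k-2}=\phi_k.
\]

{\rm(3)} On $\C_+$, and also on $\C_-$ if $F=0$, we have
\[
\langle\hat u(\lambda),\phi\rangle=\sum_{k<N}\lambda^{-k-1}\langle u^{(k)},\phi\rangle+O(|\lambda|^{-N-1}),
\]
uniformly for $\phi$ in bounded subsets of $H^\infty$.
\end{lemma}
\begin{proof}
For $v\in H^2$,
\[
\operatorname{Re}\bigl(\bar\lambda\langle Pv,\bar v\rangle\bigr)=\operatorname{Re}\lambda\,\bigl(|\lambda|^2\langle Mv,\bar v\rangle+\langle Av,\bar v\rangle\bigr)+|\lambda|^2\langle bv,\bar v\rangle.
\]
If $\lambda_0$ is large, the modulus of the right side is at least $c\|v\|_{H^2}^2$. By the Lax--Milgram lemma, $P^{-1}:H^{-2}\to H^2$ exists and has norm $O(|\lambda|)$. The operator $P-(\Delta D\Delta+1)$ has order two and coefficients of size $O(|\lambda|^2)$. Induction gives
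\begin{equation}\label{poly}
\|P(\lambda)^{-1}\|_{H^{2k-2}\to H^{2k+2}}\le C_k|\lambda|^{2k+1},\qquad k\ge0.
\end{equation}
Taking the Laplace transform of \eqref{eq:main} completes the proof of (1).

In (2), we have $P\sum_{k<N}\lambda^{-k}v_k-\lambda^2\phi=O(|\lambda|^{2-N})$ in $H^\infty$. In any fixed Sobolev norm, \eqref{poly} loses a power of $|\lambda|$ that does not depend on $N$. Taking $N$ large and discarding the last terms of the sum proves (2). The same argument gives $P^{-1}\phi=O(|\lambda|^{-2})$ in $H^\infty$, uniformly for $\phi$ in bounded sets.

For (3), integration by parts gives $\lambda\int_0^\infty e^{-\lambda t}F\,dt\sim\sum\lambda^{-k}\partial_t^kF(0)$ on $\C_+$. Hence, by \eqref{taylor},
\[
P\Bigl(\hat u-\sum_{k<N}\lambda^{-k-1}u^{(k)}\Bigr)=O(|\lambda|^{1-N})\quad\text{in }H^{-N-1}.
\]
This also holds on $\C_-$ if $F=0$. Pair it with $P^{-1}\phi$ and use the symmetry of $P$.
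\end{proof}

\subsection{The first motion}\label{sec:first}
By \eqref{taylor}, $Mu^{(m)}$ is supported in $\overline\Omega$. So is $M_0u^{(m)}$, as claimed in Definition \ref{def:first}. Since $u^{(m)}=\gamma^{-1}G_{1/\sqrt\gamma}*M_0u^{(m)}$, Lemma \ref{lem:graf} shows that $g_*\not\equiv0$.

The function $\Phi_\theta-e_\theta\in H^\infty$ tends to zero at infinity. A negative infimum of $\Phi_\theta$ would therefore be attained, which is incompatible with $\gamma\Delta\Phi_\theta=\rho\Phi_\theta$. Since $\Phi_\theta\not\equiv0$, Harnack's inequality gives $\Phi_\theta>0$. Consequently,
\begin{equation}\label{hpos}
\text{under (B.1), the profile $h$ has no zeros.}
\end{equation}

\begin{proof}[Proof of Example \ref{ex}]
(1) From $\gamma\Delta\Phi_\theta=\rho\Phi_\theta$ we get
\[
\gamma^2A\Phi_\theta=\bigl(\rho^2D+\gamma\Delta(\rho D)+\gamma^2q\bigr)\Phi_\theta+2\gamma\nabla(\rho D)\cdot\nabla\Phi_\theta.
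\]
This proves the first claim. Harnack's inequality and the interior gradient estimate on discs of radius $\sqrt\gamma$ give $\sqrt\gamma\,|\nabla\Phi_\theta|\le C\Phi_\theta$, where $C$ depends only on $\max\rho$. So the right side equals $(\rho^2D+O(\sqrt\gamma))\Phi_\theta$, which proves the second claim.

(2) The symmetry of $M^{-1}$ gives $g_*(\theta)=\langle Mu^{(m)},\Phi_\theta\rangle$. Also, $\langle Mv,\Phi_\theta\rangle=0$ if $v$ has compact support. Hence, if $u^{(0)},\dots,u^{(k-1)}$ vanish in $\Omega^e$ and $\langle Mu^{(k)},\Phi_\theta\rangle\not\equiv0$, then $m=k$. For $F=0$ and $\eta=(\eta_1,\eta_2)$,
\begin{equation}\label{geta}
g[\eta](\theta):=\langle Mu^{(2)},\Phi_\theta\rangle=-\int_\Omega(\eta_1A\Phi_\theta+b\eta_2\Phi_\theta)\,dx.
\end{equation}
Under either hypothesis this is negative, unless $\eta_1=b\eta_2=0$. In that case $u^{(2)}=0$, and $\langle Mu^{(3)},\Phi_\theta\rangle=-\int\eta_2A\Phi_\theta\,dx<0$.

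(3) Let $\partial_t^kF(0)$ be the first nonzero coefficient. Then $u^{(0)}=\dots=u^{(k+1)}=0$ and $Mu^{(k+2)}=\partial_t^kF(0)$. The claim follows from $\Phi_\theta>0$.

(4) Let $h[\eta]=\int g[\eta](\theta)\Phi_{-\theta}\,d\theta$. By \eqref{geta}, this is a bounded linear map from $\mathcal H$ to $C^1(\overline\Omega)$. The set of $\eta$ with $|h[\eta]|+|\nabla h[\eta]|>0$ on $\overline\Omega$ is therefore open. Its elements satisfy (B.2) with $m=2$.

To prove density, take $\eta^0=(\zeta,0)$, where $\zeta\in C_c^\infty(\Omega)$ is nonzero, nonnegative, and supported so close to $\partial\Omega$ that the plate is homogeneous near its support. There $A\Phi_\theta=\gamma^{-2}\Phi_\theta$, so $h[\eta^0]<0$ everywhere. The point $\eta+t\eta^0$ lies in our set whenever $-t$ is a regular value of the smooth function $h[\eta]/h[\eta^0]$. By Sard's theorem this holds for almost every $t$.
\end{proof}

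\section{Construction of null solutions}\label{sec:null}
We factor $P_0(\lambda)=(\alpha^2-\Delta)(\beta^2-\Delta)$, where $\alpha^2+\beta^2=\gamma\lambda^2$ and $\alpha^2\beta^2=\lambda^2$. For $|\lambda|>2/\gamma$ we take
\begin{equation}\label{alpha}
\alpha(\lambda)=\sqrt{2/\gamma}\,\Bigl(1+\sqrt{1-4(\gamma\lambda)^{-2}}\Bigr)^{-1/2}.
\end{equation}
This is a holomorphic function of $\lambda^{-2}$, and it tends to $1/\sqrt\gamma$ as $\lambda\to\infty$. The rotational inertia is what keeps this root bounded.

For $\lambda\in\C_\pm$, the function $\psi(\lambda)=P_0\hat u\in L^2$ is supported in $\overline\Omega$. Define
\begin{equation}\label{defU}
g(\lambda,\theta)=\int_\Omega e^{\alpha\theta\cdot x}\psi(\lambda)\,dx,\qquad
H(\lambda)=\int_{\mathbb S^1}g(\lambda,\theta)e^{-\alpha\theta\cdot x}\,d\theta,\qquad
U=H-P^{-1}(PH).
\end{equation}
Here $PH=(P-P_0)H\in C_c^\infty(\Omega)$, because $P_0H=0$. Thus $U(\lambda)$ is a smooth solution of $P(\lambda)U=0$ in $\R^2$. It is holomorphic in $\lambda$, and $U-H\in H^\infty$. By \eqref{bessel}, $H=2\pi I_0(\alpha|\cdot|)*\psi$.

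\subsection{Continuation to the nonphysical sheets}
The next proposition is the key step. It removes the unknown source from the problem.

\begin{proposition}\label{prop:key}
If two configurations satisfy $\Lambda_{\mathsf p_1,\mathsf s_1}=\Lambda_{\mathsf p_2,\mathsf s_2}$, then for all $\lambda\in\C_+\cup\C_-$,
\[
U_1(\lambda)=U_2(\lambda)\ \ {\rm in}\ \Omega^e,\qquad g_1(\lambda,\cdot)=g_2(\lambda,\cdot).
\]
\end{proposition}
\begin{proof}
We divide the proof into four steps.

\textbf{Step 1.} \emph{Meromorphic continuation.} Let $\mathcal S$ be the universal cover of $\C\setminus\frac\pi4\mathbb Z$, with a fixed lift of the interval $(0,\pi/4)$. On $\mathcal S$ put
\[
\alpha=\frac1{\sqrt\gamma\cos s},\qquad \beta=\frac1{\sqrt\gamma\sin s},\qquad \lambda=\alpha\beta=\frac2{\gamma\sin2s}.
\]
Then $\alpha^2+\beta^2=\gamma\lambda^2$ and $\alpha^2\ne\beta^2$. On $(0,\pi/4)$ the function $\alpha$ agrees with \eqref{alpha}, and $\lambda\to+\infty$ as $s\downarrow0$. Take the branches of $\log\alpha$ and $\log\beta$ on $\mathcal S$ that are real on this interval, and define
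\[
E(s)\phi=\frac{(G_\alpha-G_\beta)*\phi}{\beta^2-\alpha^2},\qquad \phi\in L^2(\Omega).
\]
By \eqref{bessel}, the kernel is holomorphic on $\mathcal S$ with values in $L^1_{\rm loc}$. The identity $P_0E\phi=\phi$ holds on $(0,\pi/4)$, hence on $\mathcal S$. By interior elliptic estimates, $E(s):L^2(\Omega)\to H^4_{\rm loc}$ is holomorphic.

The operator $Q_j(\lambda)=D_j^{-1}P_j(\lambda)-P_0(\lambda)$ has order at most three. Its coefficients lie in $C_c^\infty(\Omega)$ and are polynomial in $\lambda$. Hence $Q_jE$ is a holomorphic family of compact operators on $L^2(\Omega)$.

Let $s>0$ be small, and let $\lambda$ be either of $\pm\lambda(s)$. Then $E(s)=P_0(\lambda)^{-1}$ on $L^2(\Omega)$, and $P_jE=D_j(I+Q_jE)$. By Lemma \ref{lem:res}(1), $I+Q_jE$ is injective, hence invertible, and
\begin{equation}\label{LS}
P_j^{-1}=E(I+Q_jE)^{-1}D_j^{-1}\ \text{ on }L^2(\Omega),\qquad \psi_j=(I+Q_jE)^{-1}D_j^{-1}f_j.
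\end{equation}
By the analytic Fredholm theorem, $I+Q_j(\lambda(s))E(s)$ is invertible outside a discrete subset of $\mathcal S$, and its inverse is meromorphic.

The function $\kappa(\lambda)=\int_0^Te^{-\lambda t}(u_1-u_2)|_{\mathcal O}\,dt$ is entire. By hypothesis it equals $(\hat u_1-\hat u_2)|_{\mathcal O}$ on $\C_+$. The identity theorem gives
\begin{equation}\label{cont}
\Bigl(E(I+Q_1E)^{-1}D_1^{-1}f_1-E(I+Q_2E)^{-1}D_2^{-1}f_2\Bigr)\Big|_{\mathcal O}=\kappa(\lambda(s))
\end{equation}
on $\mathcal S$, outside a discrete set.

\textbf{Step 2.} \emph{Winding the root $\alpha$.} Fix a small $s_0>0$ and an integer $\ell\ge1$. Starting from $s_0$, follow the real axis to a point near $\pi/2$. Turn clockwise around $\pi/2$ through the angle $\ell\pi$. Then follow the real axis to $s_0$ if $\ell$ is even, and to $\pi-s_0$ if $\ell$ is odd. Avoid $\pi/4$ and $3\pi/4$ by small detours.

Along this path $\sin s$ stays in the right half-plane, while the argument of $\cos s$ changes by $-\ell\pi$. The path therefore has the effect
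\[
(\log\alpha,\ \log\beta,\ \lambda)\longmapsto(\log\alpha+\ii\ell\pi,\ \log\beta,\ (-1)^\ell\lambda).
\]
By \eqref{bessel}, it changes $E=E(s_0)$ into $E+\ell J$, where
\[
J\phi=-\frac{\ii}{2(\beta^2-\alpha^2)}\,I_0(\alpha|\cdot|)*\phi.
\]
After excluding countably many $s_0$, we may assume that \eqref{cont} holds at the endpoints of all these paths.

Let $\lambda$ be either of $\pm\lambda(s_0)$, and evaluate $Q_j$ and $\psi_j$ at this $\lambda$. For $z\in\C$ put
\[
\mathcal K_j=(I+Q_jE)^{-1}Q_jJ,\qquad v_j(z)=(E+zJ)(I+z\mathcal K_j)^{-1}\psi_j.
\]
We have $I+Q_j(E+zJ)=(I+Q_jE)(I+z\mathcal K_j)$. So \eqref{LS} and \eqref{cont} give
\begin{equation}\label{integers}
\bigl(v_1(\ell)-v_2(\ell)\bigr)|_{\mathcal O}=\kappa(\lambda)\qquad\text{for all integers }\ell\ge1\text{ with }(-1)^\ell\lambda>0.
\end{equation}

\textbf{Step 3.} \emph{Interpolation in the winding number.} The operator $Q_jJ$ has a smooth kernel, so $\mathcal K_j$ is of trace class. Let $\mathcal K$ be any trace class operator, with singular values $\sigma_n$. Then $\det(I+z\mathcal K)$ and $\det(I+z\mathcal K)(I+z\mathcal K)^{-1}$ are entire, and both are bounded in norm by $\prod_n(1+|z|\sigma_n)$; see \cite[Section IV.1 and Theorem V.5.1]{GK}. This product is $O(e^{\epsilon|z|})$ for every $\epsilon>0$. Hence
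\[
\det(I+z\mathcal K_1)\det(I+z\mathcal K_2)\,\Bigl(\bigl(v_1(z)-v_2(z)\bigr)|_{\mathcal O}-\kappa(\lambda)\Bigr)
\]
is an entire $L^2(\mathcal O)$-valued function of exponential type zero. By \eqref{integers}, it vanishes on an arithmetic progression. By Jensen's formula, a nonzero scalar function of exponential type zero has $o(r)$ zeros in $|z|<r$. Our function therefore vanishes identically. It follows that $v_1'(0)=v_2'(0)$ in $\mathcal O$.

\textbf{Step 4.} \emph{Identification of the derivative.} Since $P_0J=0$, we have $Q_jJ=D_j^{-1}P_jJ$. By \eqref{LS},
\[
v_j'(0)=J\psi_j-E\mathcal K_j\psi_j=J\psi_j-P_j^{-1}(P_jJ\psi_j)=-\frac{\ii}{4\pi(\beta^2-\alpha^2)}\,U_j(\lambda).
\]
Thus $U_1=U_2$ in $\mathcal O$ for uncountably many $\lambda$ in each half-plane, and hence for all $\lambda\in\C_\pm$.

In the connected set $\Omega^e$, the function $U_1-U_2$ solves an elliptic equation with constant coefficients. It is real analytic there, so it vanishes. Consequently $H_1-H_2\in L^2(\R^2)$. Since $P_0(H_1-H_2)=0$, the Fourier transform gives $H_1=H_2$. Expanding \eqref{defU} in angular Fourier series gives $g_1=g_2$.
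\end{proof}

\subsection{Return to the time domain}

\begin{proposition}\label{prop:null}
Suppose that $\Lambda_{\mathsf p_1,\mathsf s_1}=\Lambda_{\mathsf p_2,\mathsf s_2}$, and that $(\mathsf p_1,\mathsf s_1)$ has a first motion with profile $h$. Then there are $W_1,W_2\in C^\infty(\R^2\times[0,\infty))$ such that
\begin{equation}\label{W}
\mathcal L_jW_j=0,\qquad W_1=W_2\ \text{ for }x\in\Omega^e,\qquad W_j(\cdot,0)=0.
\end{equation}
The functions $h_{j,k}=\partial_t^{k+1}W_j(\cdot,0)$, $k\ge0$, satisfy $h_{1,0}=h$ and
\begin{equation}\label{rec}
\gamma\Delta h_{j,k}=\rho_jh_{j,k}+b_jh_{j,k-1}+A_jh_{j,k-2}.
\end{equation}
If $F_1=0$, the $W_j$ extend smoothly to $\R^2\times\R$ so that \eqref{W} still holds.
\end{proposition}
\begin{proof}
Choose $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $\overline\Omega$. Then
\[
g_1(\lambda,\theta)=\langle\hat u_1,P_0(\chi e^{\alpha\theta\cdot x})\rangle.
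\]
The function $\lambda^{-2}P_0(\chi e^{\alpha\theta\cdot x})$ is supported in a fixed compact subset of $\Omega^e$. It is holomorphic in $\lambda^{-2}$, and equals $M_0(\chi e_\theta)$ at $\lambda=\infty$. By Lemma \ref{lem:res}(3) and the definition of $m$, the function $\lambda^{m-1}g_1$ has an asymptotic expansion on $\C_+$ in $C(\mathbb S^1)$, with leading term $g_*$.

By Proposition \ref{prop:key}, $g_2=g_1$. So \eqref{defU} and Lemma \ref{lem:res}(2) give expansions
\begin{equation}\label{Uexp}
\lambda^{m-1}U_j(\lambda)\sim\sum_{k\ge0}\lambda^{-k}h_{j,k}\quad\text{in }C^\infty(\R^2),\qquad j=1,2,
\end{equation}
with $h_{1,0}=\int g_*(\theta)\Phi_{-\theta}\,d\theta=h$. Inserting them in $P_jU_j=0$ yields \eqref{rec}. If $F_1=0$, the same argument gives \eqref{Uexp} on $\C_-$, with the same coefficients.

Integrating upwards, define
\[
W_j(\cdot,t)=\pm\frac1{2\pi\ii}\int_{\operatorname{Re}\lambda=\pm\lambda_0}e^{\lambda t}\lambda^{m-3}U_j(\lambda)\,d\lambda\qquad\text{for }\pm t\ge0.
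\]
The lower sign is used only if $F_1=0$. The first $N$ terms of \eqref{Uexp} contribute $\sum_{k<N}h_{j,k}t^{k+1}/(k+1)!$, for either sign. The rest of the integrand is $e^{\lambda t}O(|\lambda|^{-N-2})$. Its integral is a $C^N$ function of $t\in\R$ with values in $C^\infty(\R^2)$. Shifting the contour shows that this function vanishes for $\pm t\le0$.

Thus $W_j$ is smooth on each side of $t=0$ and has the stated Taylor coefficients there. Finally, \eqref{W} follows from $P_jU_j=0$ and Proposition \ref{prop:key}.
\end{proof}

\begin{remark}
The integral over $\operatorname{Re}\lambda=\lambda_0$ is defined for all $t\in\R$. It solves $\mathcal L_jW=0$ in distributions and vanishes for $t<0$. This is the null solution described in the introduction.
\end{remark}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Carleman estimates}
Assume (A.1), and put
\[
\Box=\gamma D_1^{-1}\partial_t^2-\Delta=\gamma D_1^{-1}(\partial_t^2-\Delta_{\mathsf g}).
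\]
Choose $\epsilon>0$ with $\operatorname{Hess}_{\mathsf g}d>2\epsilon\mathsf g$ on $\overline\Omega$, and $T_*>0$ with $\epsilon T_*^2>\max d-\min d$. For a large constant $a$, let
\[
\varphi(x,t)=e^{a(d(x)-\epsilon t^2)}-e^{a\min d},\qquad \varphi_0=\varphi(\cdot,0),\qquad \mathcal Q=\Omega\times(-2T_*,2T_*).
\]
There are $c,\delta>0$ such that, in $\mathcal Q$,
\begin{equation}\label{weight}
\varphi_0\ge0,\qquad \varphi\le\varphi_0-ct^2,\qquad \varphi\le-\delta\ \text{ for }|t|\ge T_*.
\end{equation}
The function $d-\epsilon t^2$ has no critical points, and it is strictly convex along the null geodesics of $\Box$. The classical Carleman estimates therefore apply; see \cite[Sections 28.2--28.3]{Ho} and \cite{BY}.

\begin{lemma}[Carleman estimates]\label{lem:carl}
If $a$ is fixed large enough, then for all large $\tau$,
\begin{align}
\int_{\mathcal Q}e^{2\tau\varphi}\bigl(\tau|\nabla_{x,t}v|^2+\tau^3|v|^2\bigr)&\le C\int_{\mathcal Q}e^{2\tau\varphi}|\Box v|^2, && v\in H_0^2(\mathcal Q),\label{carl1}\\
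\int_\Omega e^{2\tau\varphi_0}\bigl(\tau|\nabla v|^2+\tau^3|v|^2\bigr)&\le C\int_\Omega e^{2\tau\varphi_0}|\Delta v|^2, && v\in H_0^2(\Omega).\label{carl2}
\end{align}
\end{lemma}

Up to an additive constant, $\varphi(\cdot,t)=e^{-a\epsilon t^2}\varphi_0$. So \eqref{carl2} also holds with $\varphi(\cdot,t)$ in place of $\varphi_0$, uniformly for $|t|\le2T_*$. We write
\[
\|v\|_{0,\tau}=\|e^{\tau\varphi_0}v\|_{L^2(\Omega)},\qquad \|v\|_{1,\tau}=\|\nabla v\|_{0,\tau}+\tau\|v\|_{0,\tau}.
\]
A tilde denotes a difference between the two plates, as in $\tilde q=q_1-q_2$ and $\widetilde{\rho D}=\rho_1D_1-\rho_2D_2$. Put
\[
V=|\tilde\rho|+|\tilde D|+|\tilde b|+|\tilde q|.
\]

\begin{lemma}\label{lem:BK}
Let $W_1,W_2$ be smooth solutions of $\mathcal L_jW_j=0$ for $|t|\le2T_*$ that agree for $x\in\Omega^e$. Let $y=D_1\Delta W_1-D_2\Delta W_2$. Then, for large $\tau$,
\begin{equation}\label{BK}
\|y(0)\|_{1,\tau}+\|\partial_ty(0)\|_{0,\tau}\le C\tau^{-1/4}\|V\|_{0,\tau}+Ce^{-\delta\tau},
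\end{equation}
with $C$ independent of $\tau$. The same holds if the $W_j$ are given only for $0\le t\le2T_*$ and $y(0)=0$.
\end{lemma}
\begin{proof}
Put
\[
y_j=D_j\Delta W_j,\qquad z_j=(W_j,\ \partial_tW_j,\ \gamma\partial_t^2W_j-y_j),\qquad r_j=\rho_j\partial_t^2W_j+b_j\partial_tW_j+q_jW_j.
\]
Then $r_j$ is a linear combination of $y_j$ and the components of $z_j$. The plate equation gives
\[
\gamma D_j^{-1}\partial_t^2y_j-\Delta y_j=r_j,\qquad \Delta z_j=(D_j^{-1}y_j,\ D_j^{-1}\partial_ty_j,\ r_j).
\]
The differences $y$ and $z=z_1-z_2$ vanish for $x\in\Omega^e$, and they satisfy
\begin{equation}\label{ineq}
|\Box y|\le C(|y|+|z|+V),\qquad |\Delta z|\le C(|y|+|\partial_ty|+|z|+V).
\end{equation}
In the one-sided case, extend $y$ oddly and $z$ evenly in $t$. Since $y(0)=0$, the extension of $y$ is of class $C^1\cap H^2$, and \eqref{ineq} holds almost everywhere in $\mathcal Q$.

Apply \eqref{carl2} to $z(\cdot,t)$ with the weight $\varphi(\cdot,t)$, and absorb the term $|z|$. Combined with the first inequality in \eqref{ineq}, this gives, for almost every $t$,
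\[
\int_\Omega e^{2\tau\varphi}|\Box y|^2\,dx\le C\int_\Omega e^{2\tau\varphi}\bigl(|y|^2+|\partial_ty|^2+V^2\bigr)\,dx.
\]
Let $v=\vartheta(t)y$, where $\vartheta\in C_c^\infty(-2T_*,2T_*)$ equals $1$ on $[-T_*,T_*]$. By \eqref{weight},
\[
\int_{\mathcal Q}e^{2\tau\varphi}|\Box v|^2\le C\int_{\mathcal Q}e^{2\tau\varphi}\bigl(|v|^2+|\partial_tv|^2\bigr)+C\tau^{-1/2}\|V\|_{0,\tau}^2+Ce^{-2\delta\tau}.
\]
By \eqref{carl1}, the first term on the right can be absorbed. We obtain
\begin{equation}\label{spacetime}
\int_{\mathcal Q}e^{2\tau\varphi}\bigl(|\Box v|^2+\tau|\nabla_{x,t}v|^2+\tau^3|v|^2\bigr)\le C\tau^{-1/2}\|V\|_{0,\tau}^2+Ce^{-2\delta\tau}.
\end{equation}

Now consider the weighted energy
\[
\mathcal E(t)=\int_\Omega e^{2\tau\varphi}\bigl(\gamma D_1^{-1}|\partial_tv|^2+|\nabla v|^2+\tau^2|v|^2\bigr)\,dx.
\]
Differentiating and integrating by parts in $x$ gives $|\mathcal E'|\le C\tau\mathcal E+\int_\Omega e^{2\tau\varphi}|\Box v|^2\,dx$. Since $\mathcal E(2T_*)=0$, the value $\mathcal E(0)$ is at most a constant times the left side of \eqref{spacetime}. This proves \eqref{BK}.
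\end{proof}

The next lemma allows division by a function with simple zeros.

\begin{lemma}\label{lem:hardy}
Let $h$ be real and smooth, with $|h|+|\nabla h|>0$ on $\overline\Omega$. Then $\|v\|_{0,\tau}\le C\|hv\|_{1,\tau}$ for all real $v\in C_c^\infty(\Omega)$ and all $\tau\ge1$.
\end{lemma}
\begin{proof}
Integration by parts gives
\[
\int(|\nabla h|^2+h^2)v^2=2\int v\,\nabla h\cdot\nabla(hv)+\int(h+\Delta h)\,hv^2.
\]
Hence $\|v\|_{L^2}\le C\|hv\|_{H^1}$. Apply this to $e^{\tau\varphi_0}v$.
\end{proof}

\subsection{Recovery of the coefficients}
We prove that $\mathsf p_1=\mathsf p_2$ under the hypotheses of any one of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}. Suppose that $V\not\equiv0$.

For $i=0,1$, call a function $v(x)$ \emph{$i$-small} if $\|v\|_{i,\tau}=o(\|V\|_{0,\tau})$ as $\tau\to\infty$. Every $1$-small function is $0$-small. Both properties are preserved by sums and by multiplication by smooth functions. Since $\|V\|_{0,\tau}\ge\|V\|_{L^2}>0$, the right side of \eqref{BK} is $o(\|V\|_{0,\tau})$. We shall show that $V$ itself is $0$-small, which is a contradiction.

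\textbf{Step 1.} \emph{Identities at $t=0$.} Take the solutions $W_j$ of Proposition \ref{prop:null}, and put
\[
w_k=h_{1,k}-h_{2,k},\qquad Y_k=D_1\Delta h_{1,k}-D_2\Delta h_{2,k}.
\]
These functions are smooth and supported in $\overline\Omega$. From \eqref{rec} we obtain
\begin{align}
\gamma\Delta w_0&=\rho_2w_0+\tilde\rho h,\label{w0}\\
\gamma\Delta w_1&=\rho_2w_1+b_2w_0+\tilde\rho h_{1,1}+\tilde bh,\label{w1}\\
\gamma Y_0&=\widetilde{\rho D}\,h+\rho_2D_2w_0,\label{Y0}\\
\gamma Y_1&=\widetilde{\rho D}\,h_{1,1}+\widetilde{bD}\,h+D_2(\rho_2w_1+b_2w_0).\label{Y1}
\end{align}
In case (i) of (A.2), equation \eqref{w0} reads $M_2w_0=0$. Hence $w_0=0$, and \eqref{rec} also gives
\begin{equation}\label{Y2}
\gamma D_1^{-1}Y_2=\gamma\Delta w_2=\rho_2w_2+b_2w_1+\tilde bh_{1,1}+\tilde qh.
\end{equation}
Apply \eqref{carl2} successively to \eqref{w0}, \eqref{w1} and, in case (i), \eqref{Y2}. This gives $\|w_k\|_{1,\tau}\le C\tau^{-1/2}\|V\|_{0,\tau}$. So every $w_k$ that occurs in these identities is $1$-small.

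In case (ii), the two terms of $\widetilde{\rho D}=\rho_1\tilde D+D_2\tilde\rho$ never have opposite signs. Therefore
\begin{equation}\label{product}
|\tilde\rho|+|\tilde D|\le C|\widetilde{\rho D}|.
\end{equation}

\textbf{Step 2.} \emph{The setting of Theorem \ref{thm1}.} Since $F_1=0$, the $W_j$ are smooth solutions for all $t\in\R$. Lemma \ref{lem:BK}, applied to $\partial_t^{k+1}W_j$, shows that every $Y_k$ is $1$-small. By \eqref{hpos}, we may divide by $h$.

In case (i), \eqref{Y1} shows that $\tilde b$ is $0$-small. Then \eqref{Y2} shows that $\tilde q$ is $0$-small. In case (ii), \eqref{Y0} and \eqref{product} show that $\tilde\rho$ and $\tilde D$ are $0$-small. Then \eqref{Y1} and the identity $\widetilde{bD}=b_1\tilde D+D_2\tilde b$ show that $\tilde b$ is $0$-small. In both cases $V$ is $0$-small.

\textbf{Step 3.} \emph{The setting of Theorem \ref{thm2}.} Again every $Y_k$ is $1$-small, and now $\tilde b=0$. In case (i), $\tilde qh$ is $1$-small by \eqref{Y2}. In case (ii), $\widetilde{\rho D}\,h$ is $1$-small by \eqref{Y0}. Lemma \ref{lem:hardy} and \eqref{product} show that $V$ is $0$-small.

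\textbf{Step 4.} \emph{The setting of Theorem \ref{thm3}.} Now the $W_j$ are given for $t\ge0$ only, $\tilde b=0$, and $h$ has no zeros. We use the one-sided form of Lemma \ref{lem:BK}.

In case (ii), we apply it to $W_j$, which vanishes at $t=0$. It shows that $Y_0$ is $0$-small. By \eqref{Y0} and \eqref{product}, so is $V$.

In case (i), equation \eqref{w1} reads $M_2w_1=0$. Hence $w_1=0$ and $Y_1=0$. The lemma therefore applies to $\partial_t^2W_j$, and it shows that $Y_2$ is $0$-small. By \eqref{Y2}, so is $V=|\tilde q|$.

This proves $\mathsf p_1=\mathsf p_2$ in all three theorems.

\subsection{Recovery of the sources}

\begin{lemma}\label{lem:ucp}
Assume {\rm(A.1)}. Let $u$ solve $\mathcal L_1u=0$ for $t>t_0$, with $(u,\partial_tu)\in C([t_0,\infty);H^2\times H^1)$. If $u=0$ for $x\in\Omega^e$, then $u=0$ for $t\ge t_0$.
\end{lemma}
\begin{proof}
Let $W$ be a mollification of $u$ in time. It is smooth, by elliptic regularity for the equation $A_1W=-M_1\partial_t^2W-b_1\partial_tW$. Apply Lemma \ref{lem:BK} to $W$ and $0$, with equal plates, on an interval centred at any time $t>t_0+2T_*+1$. Here $V=0$. Letting $\tau\to\infty$ gives $\Delta W(t)=0$, hence $W(t)=0$. So $u$ vanishes for large $t$. Since the evolution is a group, $u$ vanishes for all $t\ge t_0$.
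\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
We know that $\mathsf p_1=\mathsf p_2$. Thus $u=u_1-u_2$ solves \eqref{eq:main} with the source $\mathsf s_1-\mathsf s_2$. Let $\psi=P_0\hat u$. By Proposition \ref{prop:key},
\[
\int_\Omega e^{\alpha\theta\cdot x}\psi\,dx=0\qquad\text{for all }\theta\in\mathbb S^1
\]
when $\lambda=\lambda(s)$ and $s>0$ is small. By \eqref{LS}, the left side extends meromorphically to $\mathcal S$, so it vanishes identically there.

Continue from $s$ to $\pi/2-s$ along the real axis, with a small detour around $\pi/4$. This interchanges $\log\alpha$ and $\log\beta$. It leaves $\lambda$ and $E$ unchanged, and hence also $\psi$. Therefore $\int_\Omega e^{\beta\theta\cdot x}\psi\,dx=0$ as well. By Lemma \ref{lem:graf}, $\hat u=E\psi$ vanishes in $\Omega^e$ for all large real $\lambda$. It follows that $u=0$ in $\Omega^e\times[0,\infty)$.

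Let $t_0\ge0$ be such that $F_1=F_2$ for $t\ge t_0$. Lemma \ref{lem:ucp} gives $u=0$ for $t\ge t_0$, so $u$ has compact support. If $F_1=F_2$, we may take $t_0=0$, and then the initial data coincide.
\end{proof}

\subsection{The bounded hinged plate}
Let $L=-\Delta$ with Dirichlet conditions on $\Gamma$, so that $M_0=I+\gamma L$. In this subsection $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega)$.

\begin{proof}[Proof of Theorem \ref{thm4}]
(1) Let $L\phi=\mu\phi$ with $\phi>0$, and put $\omega^2=\mu^2/(1+\gamma\mu)$. Take a nonzero $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$, and set
\[
q_1=0,\qquad q_2=\frac{\omega^2M_0\zeta-\Delta^2\zeta}{\phi+\zeta}.
\]
The Fourier transform shows that the numerator is not identically zero. The functions $\phi\cos\omega t$ and $(\phi+\zeta)\cos\omega t$ solve the two equations, and they agree near $\Gamma$.

(2) We write $q_1=q$ and divide the proof into four steps.

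\textbf{Step 1.} \emph{Modes.} A \emph{mode} of frequency $\omega\ge1$ is a real solution of $(L^2+q_1)\phi=\omega^2M_0\phi$ with $\|\phi\|=1$. Define $k,\alpha>0$ by $k^2-\alpha^2=\gamma\omega^2$ and $k\alpha=\omega$. Then $\alpha^2<1/\gamma$, and
\[
(L-k^2)\phi=-(L+\alpha^2)^{-1}(q_1\phi).
\]
By elliptic regularity and induction,
\begin{equation}\label{modes}
\|\phi\|_{H^n(\Omega)}+\|(\Delta+k^2)\phi\|_{H^n(\Omega)}\le C_nk^n,\qquad n\ge0.
\end{equation}
Let $\mathcal M$ be the set of semiclassical measures in $\Omega\times\R^2$, with parameter $1/k$, of sequences of modes with $k\to\infty$; see \cite[Chapter 5]{Zw}. By \eqref{modes}, these measures are carried by $\{|\xi|=1\}$. They have mass at most one, so $\mathcal M$ has a countable dense subset $\{\mu_i\}$ in the vague topology. For each $i$, fix a sequence of modes $\phi_{i,n}$ whose measure is $\mu_i$.

\textbf{Step 2.} \emph{The set $\mathcal R$.} The operator $M_0^{-1}(L^2+q_1)$ with domain $\mathcal H_1$ is self-adjoint on $H_0^1(\Omega)$ for the form of $M_0$, and it has compact resolvent. Let $\Pi_\omega$ be its eigenprojection for the eigenvalue $\omega^2$. Then $\Pi_\omega\eta\to0$ in $\mathcal H_1$ as $\omega\to\infty$, for every $\eta\in\mathcal H_1$.

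Let $\mathcal R_{i,N}$ be the set of $\eta\in\mathcal H_1$ such that, for some $n\ge N$ and for the frequency $\omega$ of $\phi_{i,n}$,
\[
\Pi_\omega\eta\ne0,\qquad \Bigl\|\frac{\Pi_\omega\eta}{\|\Pi_\omega\eta\|}-\phi_{i,n}\Bigr\|<\frac1N.
\]
This set is open. It is dense, because it contains $\eta-\Pi_\omega\eta+t\phi_{i,n}$ for all $\eta$, all $n\ge N$ and all $t>0$. By Baire's theorem, $\mathcal R=\bigcap_{i,N}\mathcal R_{i,N}$ is a dense $G_\delta$ set. If $\eta_1\in\mathcal R$, then each $\mu_i$ is the measure of a sequence of modes of the form $\Pi_\omega\eta_1/\|\Pi_\omega\eta_1\|$.

\textbf{Step 3.} \emph{An identity for the measures.} Let $\eta_1\in\mathcal R$, and let a second triple, with potential $q_2$, give the same measurement. The Laplace transforms $\hat u_j$ are meromorphic with values in $H^4(\Omega)$, and their difference lies in $H_0^4(\Omega)$. The residue of $\hat u_1$ at $\ii\omega$ has real part $\frac12\Pi_\omega\eta_1$, and there is an analogous formula for $\hat u_2$.

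Hence each mode $\phi=\Pi_\omega\eta_1/\|\Pi_\omega\eta_1\|$ differs by some $w\in H_0^4(\Omega)$ from a solution of the mode equation with potential $q_2$. The function $y=(\Delta-\alpha^2)w\in H_0^2(\Omega)$ satisfies
\[
(\Delta+k^2)y+q_2w=-\tilde q\phi,\qquad \|w\|\le C\|y\|.
\]
The multipliers $x\cdot\nabla y$ and $y$ give $k\|y\|\le C\|(\Delta+k^2)y\|$. Thus $\|y\|+\|w\|=O(1/k)$.

Let $Z$ be a product of the operators $(\ii k)^{-1}\partial_1$, $(\ii k)^{-1}\partial_2$ and $(\ii k)^{-1}(x_1\partial_2-x_2\partial_1)$. It commutes with $\Delta$. By \eqref{modes},
\[
-(\tilde q\phi,Z\phi)=\bigl(y,Z(\Delta+k^2)\phi\bigr)+(q_2w,Z\phi)=O(1/k).
\]
Passing to the limit, we obtain
\begin{equation}\label{measure}
\int\tilde q(x)\,\sigma(\xi,x\wedge\xi)\,d\mu=0\qquad\text{for every polynomial }\sigma.
\end{equation}
This holds for each $\mu=\mu_i$, and hence for all $\mu\in\mathcal M$.

\textbf{Step 4.} \emph{Averaging over the modes.} The operator $B=\gamma M_0^{-1/2}(L^2+q_1)M_0^{-1/2}$ is self-adjoint on $L^2(\Omega)$, and $B-L$ is bounded. Let $v_n$ be a real orthonormal eigenbasis, with eigenvalues $\gamma\omega_n^2$. For large $n$, the function $\phi_n=M_0^{-1/2}v_n/\|M_0^{-1/2}v_n\|$ is a mode. Since $\|(L-k_n^2)v_n\|=O(1)$, the spectral theorem for $L$ gives $\|\phi_n-v_n\|\to0$.

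Take a nonzero $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$, and take $\chi_1\in C_c^\infty(0,\infty)$ equal to $1$ near $[1,4]$. Let $R_\hbar$ be a semiclassical quantization, with kernel compactly supported in $\Omega\times\Omega$, of the symbol
\[
p(x,\xi)=\chi(|\xi|)\,\tilde q(x)\,\sigma\bigl(\xi/|\xi|,\,x\wedge\xi/|\xi|\bigr).
\]
Its trace norm is $O(\hbar^{-2})$. The local Weyl law for the Dirichlet Laplacian (see \cite{GL}) states that $(2\pi\hbar)^2\operatorname{tr}\bigl(R_\hbar\chi_1(\hbar^2L)\bigr)\to\int p\,dx\,d\xi$ as $\hbar\to0$. Since $\chi_1(\hbar^2B)-\chi_1(\hbar^2L)=O(\hbar^2)$ in operator norm, we get
\[
(2\pi\hbar)^2\sum_n\chi_1(\hbar^2\gamma\omega_n^2)\,(R_\hbar v_n,v_n)\longrightarrow\int p\,dx\,d\xi.
\]
The sum has $O(\hbar^{-2})$ nonzero terms, and they tend to zero uniformly. Indeed, any sequence of such terms with $\hbar\to0$ has a subsequence along which $\hbar k_n\to r>0$ and $\phi_n$ has a measure $\mu\in\mathcal M$. Along it, $(R_\hbar v_n,v_n)\to\int p(x,r\xi)\,d\mu$, which is zero by \eqref{measure}.

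It follows that $\int_{\mathbb S^1}\int_\Omega\tilde q(x)\sigma(\theta,x\wedge\theta)\,dx\,d\theta=0$ for every polynomial $\sigma$. By the Weierstrass theorem, the Radon transform of $\tilde q$ vanishes. Hence $q_1=q_2$. The zero extension of $u_1-u_2$ now solves the plate equation in the whole plane. Lemma \ref{lem:ucp}, applied in a disc containing $\overline\Omega$, gives $u_1=u_2$.
\end{proof}

\section{Conclusions}\label{sec:concl}
One passive record of an infinite Kirchhoff plate determines general smooth coefficients together with the initial data, under an explicit sign condition on the source. With known damping, the coefficients can be recovered even when the load is an unknown function of space and time. The proof rests on two features of the model. The rotational inertia keeps one wave number bounded at high frequency. In two dimensions, this wave number can be wound around the origin independently of the other one.

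Several questions are not settled here. We do not treat sources that have no first motion, or whose profile has degenerate zeros in $\overline\Omega$. We do not recover $\rho$, $D$ and $q$ as three independent functions, and a variable stiffness requires (A.1). The argument uses an unbounded observation interval and analytic continuation, so it gives no stability estimate. Finally, the acoustic wave equation has no bounded wave number, and the method does not decide the corresponding problem in photoacoustic tomography.

\end{document}
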